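\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cb}{\bar\chi}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Many cusps and few essential surfaces]{Volumes of hyperbolic 3-manifolds with many cusps and few essential surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an orientable hyperbolic 3-manifold with $n$ cusps has volume at least $(3.6818\ldots-\epsilon)n$, up to an error controlled by the number of disjoint closed essential surfaces of bounded genus that it contains. The constant exceeds the volume $V_8=3.6638\ldots$ of the regular ideal octahedron. Thus Agol's conjectured asymptotic lower bound $V_8n$ holds for manifolds with $o(n)$ such surfaces, and the minimal volume $n$-cusped manifolds contain linearly many of them. We use the Gauss--Bonnet theorem on the boundary of a union of expanding horoballs to convert Euler characteristic into volume.
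\end{abstract}

\maketitle

\section{Introduction}

Let $v_n$ be the least volume of an orientable hyperbolic 3-manifold with $n$ cusps, which exists by the theorem of J{\o}rgensen and Thurston. Write $V_3=1.0149\ldots$ and $V_8=3.6638\ldots$ for the volumes of the regular ideal tetrahedron and octahedron. Cao and Meyerhoff showed that $v_1=2V_3$ \cite{CM}, Agol that $v_2=V_8$ \cite{Ag}, and Yoshida that $v_4=2V_8$ \cite{Yo}. Zhang has partial results for $n=3$ \cite{Zh}. The Whitehead link complement has a cyclic cover $\mathbb W_n$ with $n$ cusps and volume $(n-1)V_8$, and Agol conjectured that $v_n/n\to V_8$ \cite[Conjecture 4.1]{Ag}. What has to be proved is the lower bound. The general estimate in the literature is Adams' inequality $v_n\geq nV_3$ \cite{Ad}, which gives less than $28\%$ of the conjectured value.

In this paper we prove the conjectured lower bound for all manifolds except those in which the number of disjoint essential surfaces of low genus is proportional to $n$. Let $h_K(M)$ be the largest number of disjoint, pairwise non-parallel, closed essential surfaces of genus at most $K$ in $M$. In Theorem \ref{main} we show that for every $\epsilon>0$ there is a $K$ such that every orientable hyperbolic 3-manifold $M$ of finite volume with $n$ cusps satisfies
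\[
\Vol(M)\ \geq\ \Big(\frac{2\pi V_3}{\sqrt3}-\epsilon\Big)\,n-K\,\big(h_K(M)+1\big).
\]
Here $2\pi V_3/\sqrt3=3.6818\ldots$ is larger than $V_8$. So $\Vol(M)>V_8n$ whenever $n$ is large and $M$ has no closed essential surface of low genus. This applies in particular to small manifolds, which exist with arbitrarily many cusps \cite{AgSmall}. It also follows that the manifolds realizing $v_n$ contain linearly many disjoint, non-parallel closed essential surfaces of bounded genus (Corollary \ref{cor}). We do not prove the whole of Agol's conjecture. It remains open for manifolds that do contain linearly many such surfaces, and the manifolds $\mathbb W_n$ show that our error term cannot be omitted.

The argument runs as follows. We expand a packing of horoballs and watch the boundary of their union. This surface is made of flat pieces, its vertices have non-negative curvature, and the curvature of its creases measures the rate at which area is lost. The Gauss--Bonnet theorem then shows that a connected cluster of horoballs has boundary area at least $-2\pi\chi(J)$, where $J$ is the group that the cluster carries (Theorem \ref{area}). If the cusp groups are free factors of $J$, this is nearly $2\pi$ for each cusp of a large cluster, and B\"or\"oczky's density bound turns area $2\pi$ into volume $3.6818\ldots$. A small cluster is short by $2\pi$. We recover this amount from an extra tangency, which can always be arranged, and from the room that the cluster has to grow before it meets another one (Theorem \ref{loosevolume}). Finally, we cut $M$ along a maximal family of low genus surfaces, and show that the required free splittings exist away from a bounded number of cusps for each surface (Theorem \ref{manyloose}).

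The closest earlier result is Agol's lemma that a maximal cusp of a free bicuspid group $\ZZ^2*\ZZ$ has area at least $2\pi$ \cite[Lemma 3.1]{AgII}. It extends a lemma of \cite{ACS}, and its proof uses the density theorem and the paradoxical decompositions of \cite{CS92,ACCS}. Theorem \ref{area} generalizes it, with an elementary proof. Passing from cusp area to volume by means of B\"or\"oczky's theorem is the method of Meyerhoff \cite{Me} and Adams \cite{Ad}. The principle that a freely indecomposable subgroup of small rank, in a manifold with large homology, produces an embedded surface of small genus comes from work of Agol, Culler, Guzman and Shalen; see \cite{CSII,GS}. They obtain explicit genus bounds for manifolds without cusps by tower arguments. We need a version with cusps, and give a softer geometric proof.

\section{Definitions}

Throughout, $M=\HH^3/\Gamma$ is an orientable hyperbolic 3-manifold of finite volume with $n\geq1$ cusps. A \emph{cusp group} is a maximal parabolic subgroup of $\Gamma$. It is isomorphic to $\ZZ^2$ and is maximal abelian. A \emph{closed essential surface} is a connected, closed, orientable, embedded, $\pi_1$-injective surface of genus at least two. The numbers $h_K(M)$ are finite by Haken's finiteness theorem. Homology has rational coefficients. We will often use that the total genus of the boundary of a compact orientable 3-manifold is at most its first Betti number.

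For a finitely generated subgroup $J\leq\Gamma$, put $\cb(J)=-\chi(\HH^3/J)$. The manifold $\HH^3/J$ has an irreducible compact core \cite{Sc}. If $J\ne1$, the boundary of the core contains no sphere, so $\cb(J)\geq0$. Hence, for a free product of non-trivial groups,
\begin{equation}\label{freeprod}
\cb(J_1*\cdots*J_r)=\sum_l\cb(J_l)+r-1\geq r-1.
\end{equation}

Let $J$ be a subgroup of $\Gamma$. A \emph{horoball system} in $\HH^3/J$ is a $J$-invariant family of closed horoballs with distinct centers, having finitely many orbits, such that the stabilizer in $J$ of each horoball is a cusp group. We index the orbits by a set $S$. When $J=\Gamma$, this is a set of cusps of $M$. If $B_i$ represents the orbit $i$ and has stabilizer $P_i$, the \emph{area} of $i$ is $A_i=\Area(\partial B_i/P_i)$. For $Q\subset S$ we put $A(Q)=\sum_{i\in Q}A_i$. The system is a \emph{packing} if its horoballs have disjoint interiors.

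Let $\rho$ be the minimum of the signed distance functions to the horoballs, and let $U_t=\{\rho\leq t\}\subset\HH^3/J$. Thus $U_t$ is the image of the horoballs after each has been expanded by $t$. An \emph{edge} $e$ is an orbit of unordered pairs of distinct horoballs, and its \emph{length} $d(e)$ is the signed distance between them. No non-trivial element of $\Gamma$ preserves such a pair, so each edge gives two orbits of ordered pairs. Let $\GG_t$ be the finite graph with vertex set $S$ whose edges are those of length at most $2t$. It may have loops and multiple edges. We write $U_t(Q)$ and $\GG_t(Q)$ for the same objects formed from the orbits in $Q$ alone.

The components of $U_t$ correspond to those of $\GG_t$. For a component $V$, let $\Gamma_V\leq J$ be the stabilizer of a component $\widetilde V$ of its preimage in $\HH^3$. The \emph{cusp groups of $V$} are the stabilizers of the horoballs that make up $\widetilde V$. The group $\Gamma_V$ acts on the connected intersection graph of these horoballs. So if the corresponding component of $\GG_t$ has $v$ vertices and $w$ edges, then $\Gamma_V$ is generated by $2v+w$ elements. We put
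\[
\cb(U_t)=\sum_V\cb(\Gamma_V).
\]

\begin{definition}
Let $S$ be a set of cusps of $M$, and take the horoball system for $S$ in which every area equals $k$. We call $S$ \emph{$k$-loose} if, for every component $V$ of $U_0$, no cusp group of $V$ lies in a non-abelian, freely indecomposable subgroup of $\Gamma_V$ generated by at most $k$ elements.
\end{definition}

We fix the constants
\[
\beta=\frac{V_3}{\sqrt3}=0.585976\ldots,\qquad \tau=\frac12\log\frac43=0.143841\ldots.
\]
The \emph{Voronoi cell} of a horoball in a system is the set where its signed distance function equals $\rho$. B\"or\"oczky proved that in any horoball packing of $\HH^3$, the density of each horoball in its Voronoi cell is at most $\sqrt3/(2V_3)$. Since $\Vol(B_i/P_i)=A_i/2$, this takes the following form.

\begin{theorem}[\cite{Bo}, see also \cite{Me}]\label{bor}
For a horoball packing in $M$, the image $\Omega_i\subset M$ of the Voronoi cell of $B_i$ has volume at least $\beta A_i$.
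\end{theorem}

\section{Cusp area}

In this section we fix a horoball system in $\HH^3/J$ and bound the area of $\partial U_t$ from below.

Use the upper half-space model with $B_i=\{\text{height}\geq1\}$. Another horoball $B'$ of the system has a center $z\in\mathbb C$ and Euclidean diameter $D=e^{-d}$, where $d$ is its signed distance from $B_i$. After expansion by $t$, the boundary of $B_i$ is at height $e^{-t}$ and $B'$ has diameter $De^t$. They meet, if at all, in a disk over $z$ whose Euclidean radius $r$ satisfies
\begin{equation}\label{radius}
r^2=D-e^{-2t}.
\end{equation}
Let $E_i(t)$ be the complement of the interiors of all these disks in the flat torus $\mathbb C/P_i$, which has area $A_i$. Then $\partial U_t$ is made of the sets $E_i(t)$, scaled by $e^t$, and has area
\[
a(t)=e^{2t}\sum_i\Area(E_i(t)).
\]

The Voronoi cells form a locally finite decomposition of $\HH^3$ into convex polyhedra. Call $t$ \emph{regular} if it is neither the value of $\rho$ at a vertex of this decomposition nor a critical value of $\rho$ on a 1-cell or 2-cell. Only finitely many orbits of cells meet $\{\rho\leq t\}$, and $\rho$ has at most one critical point on each of them, so the irregular values form a discrete set. For regular $t$, the level set $\partial U_t$ is transverse to all cells. It is therefore a closed surface, and each $E_i(t)$ is bounded by finitely many circular arcs. Let $\Theta(t)$ be the sum, over all $i$, of the angles that these arcs subtend at their centers.

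\begin{lemma}\label{ode}
For $t<t'$ we have
\begin{align}
e^{-2t}a(t)&=e^{-2t'}a(t')+\int_t^{t'}e^{-2s}\Theta(s)\,ds,\label{areaformula}\\
\Vol(U_t)&=\int_{-\infty}^ta(s)\,ds=\frac12a(t)+\frac12\int_{-\infty}^t\Theta(s)\,ds.\label{volformula}
\end{align}
\end{lemma}

\begin{proof}
An arc of angle $\theta$ and radius $r$ removes area from $E_i(t)$ at the rate $\theta r\,dr/dt$, which is $\theta e^{-2t}$ by \eqref{radius}. So the continuous function $e^{-2t}a(t)$ has derivative $-e^{-2t}\Theta(t)$ at regular values. This gives \eqref{areaformula}. The first equality in \eqref{volformula} is the coarea formula, and the second follows by integrating $a'=2a-\Theta$.
\end{proof}

\begin{lemma}\label{gb}
If $t$ is regular, then $\Theta(t)\geq4\pi\cb(U_t)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a component of $\partial U_t$, and let $\Theta(\Sigma)\geq0$ be its contribution to $\Theta(t)$. The faces of $\Sigma$ are flat and lie on the outside of the circles that bound them, so their boundaries have total geodesic curvature $-\Theta(\Sigma)$. At a vertex $x$, the tangent cone to the complement of $U_t$ is an intersection of half-spaces, and it has non-empty interior by transversality. The sum $\theta_x$ of the face angles of such a convex cone is at most $2\pi$. By the Gauss--Bonnet theorem,
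\begin{equation}\label{gbeq}
\Theta(\Sigma)=-2\pi\chi(\Sigma)+\sum_x(2\pi-\theta_x)\geq-2\pi\chi(\Sigma).
\end{equation}

A component $V$ of $U_t$ lifts homeomorphically to $Y=\HH^3/\Gamma_V$, and $\pi_1V\to\pi_1Y$ is onto. Remove small open cusp neighborhoods from $V$ to make it compact, and then add all complementary components in $Y$ that have compact closure. Call the resulting compact connected manifold $W$. No component of $Y\setminus W$ has compact closure, so $H_3(Y,W)=0$ and $H_2(W)\to H_2(Y)$ is injective. Also $H_1(W)\to H_1(Y)$ is onto. Therefore $\chi(W)\leq\chi(Y)=-\cb(\Gamma_V)$.

The boundary of $W$ consists of tori and of some of the components of $\partial V$. Applying \eqref{gbeq} to these components, and $\Theta(\Sigma)\geq0$ to the others, we get
\[
\sum_{\Sigma\subset\partial V}\Theta(\Sigma)\geq-2\pi\chi(\partial W)=-4\pi\chi(W)\geq4\pi\cb(\Gamma_V).
\]
Now sum over $V$.
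\end{proof}

\begin{theorem}\label{area}
For every horoball system and every $t$, we have $a(t)\geq2\pi\cb(U_t)$.
\end{theorem}

\begin{proof}
Let $V$ be a component of $U_t$. The horoballs making up $\widetilde V$ form a system in $\HH^3/\Gamma_V$. Denote its union, area and angle functions by $U'_s$, $a_V(s)$ and $\Theta_V(s)$. Then $a_V(t)$ is the contribution of $V$ to $a(t)$. For $s\geq t$ the set $U'_s$ is connected and carries the whole group $\Gamma_V$, so $\Theta_V(s)\geq4\pi\cb(\Gamma_V)$ for regular $s\geq t$ by Lemma \ref{gb}. Letting $t'\to\infty$ in \eqref{areaformula} gives
\[
a_V(t)\geq e^{2t}\int_t^\infty4\pi\cb(\Gamma_V)e^{-2s}\,ds=2\pi\cb(\Gamma_V).\qedhere
\]
\end{proof}

{\bf Remark:} Consider a maximal cusp with a self-tangency whose bicuspid group $J$ is $\ZZ^2*\ZZ$. Applying the theorem in $\HH^3/J$ at $t=0$, where $\cb(U_0)=1$, shows that the cusp has area at least $2\pi$. This is \cite[Lemma 3.1]{AgII}, for which Agol asked for a more direct proof.

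\medskip

For a packing, $\Theta$ can be computed exactly until time $\tau$.

\begin{lemma}\label{early}
Suppose that the system is a packing. For regular $t\in(0,\tau)$, the quantity $\Theta(t)$ is $4\pi$ times the number of edges of $\GG_t$. Moreover,
\[
\Vol(U_\tau)-\beta A(S)=\Big(\frac12-\frac{3\beta}4\Big)a(\tau)+4\pi\sum_{e\in\GG_\tau}\int_{d(e)/2}^\tau\Big(\frac12-\beta e^{-2s}\Big)ds.
\]
\end{lemma}

\begin{proof}
Consider two of the disks \eqref{radius} at a time $t<\tau$, coming from horoballs with centers $z,z'$ and diameters $D,D'\in(3/4,1]$. Since the horoballs have disjoint interiors, $|z-z'|\geq\sqrt{DD'}$. Since $D\leq1$, we have $r^2<D-3/4\leq(\sqrt D-1/2)^2$, and likewise for $r'$. Thus
\[
r+r'<\sqrt D+\sqrt{D'}-1\leq\sqrt{DD'},
\]
and the disks are disjoint. So each edge of $\GG_t$ contributes two full circles to $\Theta(t)$.

For a packing, $a(0)=A(S)$ and $\Theta$ vanishes at negative times. Lemma \ref{ode} therefore gives
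\[
\Vol(U_\tau)=\frac12a(\tau)+\frac12\int_0^\tau\Theta(s)\,ds,\qquad A(S)=\frac34a(\tau)+\int_0^\tau e^{-2s}\Theta(s)\,ds,
\]
and the formula follows.
\end{proof}

\section{Loose cusps}

In this section we show that each cusp of a loose set accounts, on average, for nearly $2\pi\beta=3.6818\ldots$ of the volume of $M$ (Theorem \ref{loosevolume}).

\begin{lemma}\label{rank}
Let $S$ be $k$-loose and let $Q\subset S$. Take a horoball system for $Q$ with all areas at most $ke^{-2t}$. Let $V$ be a component of $U_t(Q)$ containing $j$ cusps, and suppose that $\Gamma_V$ is generated by at most $k$ elements. Then $\cb(\Gamma_V)\geq j-1$. If the corresponding component of $\GG_t(Q)$ has an edge, then also $\cb(\Gamma_V)\geq1$.
\end{lemma}

\begin{proof}
The set $V$ lies in a component $V'$ of the union of the cusps of area $k$, and we may choose lifts so that $\Gamma_V\leq\Gamma_{V'}$. Write $\Gamma_V=J_1*\cdots*J_r$ with non-trivial freely indecomposable factors, possibly infinite cyclic. By Grushko's theorem each factor is generated by at most $k$ elements. By Kurosh's theorem each cusp group $P$ of $V$ lies in a conjugate of a factor. This conjugate is abelian because $S$ is $k$-loose, so it equals $P$. Different cusps have non-conjugate groups, so $r\geq j$. If there is an edge, then $\widetilde V$ contains two horoballs, so $\Gamma_V\neq P$ and $r\geq2$. Now apply \eqref{freeprod}.
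\end{proof}

\begin{lemma}\label{packing}
For any set $S$ of cusps and any $\Lambda>0$, there is a packing for $S$ with all areas at most $\Lambda$, such that every component of $\GG_0$ contains a cycle or a cusp of area $\Lambda$. Loops and double edges count as cycles.
\end{lemma}

\begin{proof}
Start with any packing with areas at most $\Lambda$. Suppose that some component of $\GG_0$ is a tree with no cusp of area $\Lambda$. Color its vertices alternately black and white, with at least one black. Expand the black horoballs and shrink the white ones at the same speed. The edges of the tree keep length zero. Stop at the first moment when a black cusp reaches area $\Lambda$ or a new edge reaches length zero. Such a moment exists, since only finitely many edges can have length zero while the areas are at most $\Lambda$. The component has now acquired a cusp of area $\Lambda$ or a cycle, or has merged with another component. In each case the number of components violating the conclusion has decreased, and we repeat.
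\end{proof}

\begin{theorem}\label{loosevolume}
For every $\epsilon>0$ there is a $k$ such that, for every $M$ and every $k$-loose set $S$ of cusps of $M$,
\[
\Vol(M)\geq(2\pi\beta-\epsilon)\,|S|.
\]
\end{theorem}

\begin{proof}
Choose an integer $q\geq\max(2,12/\epsilon)$ and put
\[
\Lambda=2\pi q,\qquad\Delta=440q,\qquad k=(2+\Delta)q^3\Delta.
\]
Note that $e^2\Lambda\leq k$. It suffices to show that $\Vol(M)\geq2\pi\beta(1-3/q)|S|$, and we may assume that $\Vol(M)\leq2\pi\beta|S|$.

Take the packing given by Lemma \ref{packing}, and call a cusp \emph{full} if its area is $\Lambda$. Theorem \ref{bor} gives $A(S)\leq2\pi|S|$, so at most $|S|/q$ cusps are full. The horoballs within distance $2$ of $B_i$ have diameter at least $e^{-2}$, so their centers are at least $e^{-2}$ apart. Hence every vertex of $\GG_1$ has valence at most $4e^4\Lambda/\pi<\Delta$.

For $0\leq t\leq1$, call a component of $\GG_t$ \emph{small} if it has fewer than $q$ vertices and none of them is full. Let $m(t)$ be the number of small components. At most $2|S|/q$ components are not small. The vertex set of a small component of $\GG_t$ is a union of vertex sets of small components of $\GG_s$ for each $s\leq t$. In particular $m$ is non-increasing. Every small component of $\GG_0$ contains a cycle, so every small component $C$ of $\GG_t$ has an edge. Write $a_C$ for the area function of the system formed by the cusps of $C$. The group of $C$ has at most $(2+\Delta)q\leq k$ generators, so Lemma \ref{rank} and Theorem \ref{area} give
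\begin{equation}\label{smallarea}
a_C(t)\geq2\pi\max(1,|C|-1)\geq\pi|C|.
\end{equation}

\medskip
\emph{Step 1: dividing $S$ into bounded pieces.} Run through the edges of $\GG_1$ in order of length, keeping those that do not close a cycle. This gives a forest $F$ such that $F\cap\GG_t$ is a spanning forest of $\GG_t$ for all $t\in[0,1]$. The vertex sets of the small components, for all $t\in[0,1]$, are nested or disjoint. Call the maximal ones \emph{blocks}, and regard each remaining vertex as a block by itself. Each block spans a subtree of $F$ with at most $q$ vertices. Collapsing these subtrees gives a forest of valence at most $q\Delta$.

Suppose that a tree of the collapsed forest has more than $q^2\Delta$ vertices. Root it, and take a vertex farthest from the root among those with at least $q$ descendants, counting itself. It has at most $1+q\Delta(q-1)\leq q^2\Delta$ descendants, and we cut them off by deleting one edge. After at most $|S|/q$ such deletions, all trees have at most $q^2\Delta$ vertices.

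Let $F'\subset F$ be obtained by deleting the same edges, and call the vertex sets of its components \emph{pieces}. Each piece is a union of blocks and has at most $q^3\Delta$ cusps. Let $\phi(t)$ be the number of edges of $F'\cap\GG_t$. Then
\begin{equation}\label{phi}
\phi(t)\geq(1-3/q)|S|-m(t).
\end{equation}
If $Q$ is a piece and $0\leq t\leq1$, the group of each component of $U_t(Q)$ has at most $k$ generators. So Lemma \ref{rank} gives
\begin{equation}\label{chiphi}
\sum_Q\cb(U_t(Q))\geq\phi(t).
\end{equation}

Call an edge of $\GG_\tau$ \emph{extra} if it is not in $F$ and its ends lie in the same block. Each small component of $\GG_0$ contains a cycle, hence an extra edge. \emph{Mark} one extra edge in each of these components, and let $y(t)$ be the number of unmarked extra edges in $\GG_t$. For $0\leq t\leq\tau$, the graphs $\GG_t(Q)$ of the pieces have together at least $\phi(t)+m(0)+y(t)$ edges.

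\medskip
\emph{Step 2: the total area.} Apply \eqref{areaformula} between the times $0$ and $1$ to the system of each piece separately, and add the results. Use Lemma \ref{early} on $(0,\tau)$, Lemma \ref{gb} on $(\tau,1)$, and Theorem \ref{area} at time $1$. With \eqref{chiphi}, this gives
\[
A(S)\geq4\pi\int_0^1e^{-2t}\phi(t)\,dt+2\pi e^{-2}\phi(1)+4\pi\int_0^\tau e^{-2t}\big(m(0)+y(t)\big)\,dt.
\]
Substitute \eqref{phi}. Since $m(t)\leq m(0)$, the marked edges cancel the loss on $[0,\tau]$, and we obtain
\begin{multline}\label{total}
A(S)\geq2\pi(1-3/q)|S|+4\pi\int_0^\tau e^{-2t}y(t)\,dt\\
-4\pi\int_\tau^1e^{-2t}m(t)\,dt-2\pi e^{-2}m(1).
\end{multline}

\medskip
\emph{Step 3: the volume.} We return to the whole packing for $S$, and let $S'$ be the set of cusps lying in small components of $\GG_\tau$. For $i\notin S'$ we use the bound $\Vol(\Omega_i)\geq\beta A_i$ of Theorem \ref{bor}.

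If $C$ is a component of $\GG_t$, then $U_t(C)$ is the part of $\bigcup_{i\in C}\Omega_i$ where $\rho\leq t$. For $t\geq\tau$, the small components of $\GG_t$ have their vertices in $S'$. So by the coarea formula and \eqref{smallarea},
\begin{equation}\label{smallvol}
\sum_{i\in S'}\Vol(\Omega_i)\geq\sum_C\Vol(U_\tau(C))+2\pi\int_\tau^1m(t)\,dt,
\end{equation}
where $C$ runs over the small components of $\GG_\tau$.

We estimate $\Vol(U_\tau(C))-\beta A(C)$ by applying Lemma \ref{early} to the cusps of $C$. By \eqref{smallarea}, the first term there is at least $0.06\pi|C|>0.18|C|$. The function $\frac12-\beta e^{-2s}$ is increasing, so its integral over $[u,\tau]$ is a concave function of $u$ and takes its minimum on $[0,\tau]$ at an endpoint. Hence every edge contributes at least
\[
4\pi\Big(\frac\tau2-\frac\beta8\Big)>-0.017.
\]
Fewer than $2|C|$ edges of $C$ are marked or belong to $F$, and their contributions are outweighed by the first term. Every other edge $e$ of $C$ is an unmarked extra edge, and contributes at least $-4\pi\beta\int_{d(e)/2}^\tau e^{-2s}\,ds$. Summing over $C$, and using \eqref{smallvol}, we get
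\begin{equation}\label{volbound}
\Vol(M)\geq\beta A(S)-4\pi\beta\int_0^\tau e^{-2t}y(t)\,dt+2\pi\int_\tau^1m(t)\,dt.
\end{equation}

When \eqref{total} is inserted into \eqref{volbound}, the terms involving $y$ cancel, leaving
\[
\Vol(M)\geq2\pi\beta(1-3/q)|S|+2\pi\int_\tau^1\big(1-2\beta e^{-2t}\big)m(t)\,dt-2\pi\beta e^{-2}m(1).
\]
For $t\geq\tau$ we have $2\beta e^{-2t}\leq3\beta/2<1$, and for $t\leq1$ we have $m(t)\geq m(1)$. So the last two terms add up to at least $2\pi m(1)(1-\tau-3\beta/4)\geq0$.
\end{proof}

\section{Essential surfaces}

In this section we find a large loose set of cusps, and deduce the main theorem.

Fix $\mu>0$ such that $2\mu$ is a Margulis constant for orientable hyperbolic 3-manifolds. The \emph{thin part} of such a manifold is the set of points lying on an essential loop of length less than $\mu$. Let $T_i$ be the component of the thin part of $M$ that contains the $i$th cusp.

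\begin{lemma}\label{pleated}
For $g\geq2$ and $R>0$ there are constants $L_1(g)$ and $L_2(g,R)$ with the following property. Let $\Sigma$ be a closed orientable surface with genus between $2$ and $g$. Every $\pi_1$-injective map from $\Sigma$ to a complete orientable hyperbolic 3-manifold $Y$ is homotopic to a map $f$ such that
\begin{enumerate}
\item $f(\Sigma)$ lies in a compact connected 3-dimensional submanifold $W\subset Y$ with $b_1(W)\leq L_1(g)$, and
\item if $Y=M$, then $f(\Sigma)$ comes within distance $R$ of at most $L_2(g,R)$ of the sets $T_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some essential simple closed curve on $\Sigma$ is not parabolic in $Y$. Spinning a one-vertex triangulation about this curve gives a pleated map $f$ in the given homotopy class \cite{Th,CEG}. In particular $f$ is $1$-Lipschitz for a hyperbolic metric on $\Sigma$. For $\delta>0$, let $\Sigma_\delta$ be the set of $x\in\Sigma$ such that no essential loop at $f(x)$ is shorter than $\delta$. Then no essential loop at $x$ is shorter than $\delta$ either. Since $\Area(\Sigma)\leq4\pi(g-1)$, a maximal $\delta/5$-separated subset of $\Sigma_\delta$ has cardinality at most some $\ell(g,\delta)$. So $f(\Sigma_\delta)$ is covered by at most $\ell(g,\delta)$ balls of radius $\delta/5$ centered on it.

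For (1), take these balls for $\delta=\mu$, together with the closures of the components of the thin part that meet $f(\Sigma)$. These sets cover $f(\Sigma)$. A component of the thin part has abelian fundamental group, so it cannot contain $f(\Sigma)$. If it meets $f(\Sigma)$, then so does its frontier, and so its closure meets one of the balls. In $\HH^3$, a lift of one of the balls meets at most one lift of any given ball, and by the choice of $\mu$ it meets at most one component of the preimage of the closed thin part. All of these lifts are convex. Thus we have at most $2\ell$ connected sets, where $\ell=\ell(g,\mu)$, each with $b_1\leq2$, whose pairwise intersections are connected or empty. By Mayer--Vietoris their union has $b_1\leq4\ell+2\ell^2$. Truncate the cusps far from $f(\Sigma)$ and the balls, and let $W$ be a regular neighborhood of the result.

For (2), suppose that $f(\Sigma)$ comes within $R$ of $T_i$. As it is not contained in $T_i$, there is an $x_i\in\Sigma$ with $f(x_i)$ within $R$ of a point $p_i\in\partial T_i$. For any isometry $\gamma$, the function $\sinh(d(p,\gamma p)/2)$ changes by a factor of at most $e^R$ when $p$ moves a distance $R$. So $x_i\in\Sigma_\delta$ for some $\delta>0$ depending only on $R$. The points $p_i$ therefore lie in $\ell(g,\delta)$ balls of radius $R+\delta$. By the choice of $\mu$ they are at least $\mu/2$ apart, so their number is bounded in terms of $g$ and $R$.
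\end{proof}

\begin{lemma}\label{bigpiece}
Given $k\geq2$, let $g$ be an integer with $g\geq\max(k,L_1(k))$. Let $\FF$ be a family of $h_g(M)$ disjoint, pairwise non-parallel, closed essential surfaces of genus at most $g$. Let $N$ be a component of $M$ cut along $\FF$ that has more than $g$ cusps. Then no cusp group in $\pi_1N$ lies in a non-abelian, freely indecomposable subgroup of $\pi_1N$ generated by at most $k$ elements.
\end{lemma}

\begin{proof}
Truncate the cusps, so that $N$ is a compact irreducible manifold with incompressible boundary. The cover $Y=\HH^3/\pi_1N$ is homeomorphic to the interior of $N$ \cite{Bon}, and we identify the two. By the maximality of $\FF$, a closed essential surface of genus at most $g$ in $Y$ is parallel in $M$ to a member of $\FF$. The product region contains no other member of $\FF$, so the surface is parallel to a component of $\partial N$. An incompressible torus in $Y$ is also boundary parallel.

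Suppose that $J$ is a subgroup of the kind to be excluded, and let $Z$ be an irreducible compact core of $\HH^3/J$. Then $\partial Z$ is incompressible, and has total genus at most $b_1(J)\leq k$. We claim that the fundamental group of each component $\Sigma$ of $\partial Z$ is conjugate in $\pi_1N$ into that of a component of $\partial N$. This is clear if $\Sigma$ is a torus. Otherwise Lemma \ref{pleated}(1) provides a compact connected submanifold $W\subset Y$ with these properties:
\begin{itemize}
\item $\pi_1W$ has a subgroup $\Pi$ that maps isomorphically onto a conjugate of $\pi_1\Sigma$ in $\pi_1N$;
\item the image of $H_1(W)\to H_1(N)$ has dimension at most $g$;
\item $\partial W$ has total genus at most $g$.
\end{itemize}
If $\partial W$ has a compressing disk outside $W$, attach a 2-handle along it. If it has one inside $W$, cut along the disk. In the second case $\Pi$, being freely indecomposable and not cyclic, is conjugate into the group of one of the resulting components, and we keep that component. Both operations preserve the three properties, and lower the sum of the squares of the genera of the boundary components. So we may assume that each component of $\partial W$ is a sphere or is $\pi_1$-injective in $Y$.

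Now each component of $\partial W$ bounds a ball or cuts off a collar of a component of $\partial N$. If $W$ lies in none of these balls and collars, then $N$ is the union of $W$ with them, and $H_1(W)\to H_1(N)$ is onto. This is impossible, since $b_1(N)$ is at least the number of cusps of $N$, which exceeds $g$. So $W$ lies in a ball or a collar. Since $\Pi$ injects, it lies in a collar, which proves the claim.

As $N$ and its boundary components are aspherical, the inclusion $J\leq\pi_1N$ is therefore induced by a map of pairs $(Z,\partial Z)\to(N,\partial N)$. By Waldhausen's theorem \cite[Theorem 6.1]{Wa}, a $\pi_1$-injective map of pairs between such manifolds is homotopic to a covering map, unless $Z$ is the product of a closed surface and an interval. The latter is impossible because $J$ is non-abelian and contains $\ZZ^2$. So $Z$ covers $N$ and has more than $g\geq k$ boundary tori. This contradicts $b_1(Z)\leq k$.
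\end{proof}

\begin{theorem}\label{manyloose}
For every $k\geq2$ there are constants $g$ and $L$ such that every $M$ with $n$ cusps has a $k$-loose set of at least $n-L(h_g(M)+1)$ cusps.
\end{theorem}

\begin{proof}
Take $g$ and $\FF$ as in Lemma \ref{bigpiece}, and put $h=h_g(M)$. The areas of the tori $\partial T_i$ are bounded below by a universal constant. So there is an $R$, depending only on $k$, such that the image in $M$ of a horoball of area $k$ for the $i$th cusp lies within distance $R$ of $T_i$. For each $\Sigma\in\FF$ let $f_\Sigma$ be a map homotopic to the inclusion as in Lemma \ref{pleated}.

Let $S$ be the set of cusps that lie in a component of $M\setminus\FF$ with more than $g$ cusps, and whose horoballs of area $k$ have image disjoint from every $f_\Sigma(\Sigma)$. There are at most $h+1$ components of $M\setminus\FF$, so
\[
|S|\geq n-g(h+1)-L_2(g,R)\,h.
\]
It remains to show that $S$ is $k$-loose.

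Let $V$ be a component of $U_0$ for the system on $S$ with all areas $k$, and let $\mathcal T$ be the Bass--Serre tree dual to the preimage of $\FF$ in $\HH^3$. Suppose that some $\gamma\in\Gamma_V$ has no fixed point in $\mathcal T$. An edge on its axis corresponds to a lift $\widetilde\Sigma$ of some $\Sigma\in\FF$. Choose a $\gamma$-invariant line in $\widetilde V$ by lifting a loop in $V$. Its two ends lie on opposite sides of $\widetilde\Sigma$. Its distance from $\widetilde\Sigma$ tends to infinity in both directions, because it is separated from $\widetilde\Sigma$ by more and more lifts of surfaces in $\FF$, and these lifts are uniformly far apart. So it projects to a proper line in $\HH^3/\pi_1\Sigma$ that has odd intersection number with $\Sigma$. It must then meet the lift of $f_\Sigma$, which is homologous to $\Sigma$. This contradicts the definition of $S$.

Thus every element of the finitely generated group $\Gamma_V$ has a fixed point in $\mathcal T$, and so $\Gamma_V$ fixes a vertex \cite{Se}. Let $P$ be a cusp group of $V$. The edge stabilizers contain no $\ZZ^2$, so $P$ fixes only one vertex. This vertex corresponds to a lift of the component $N$ of $M\setminus\FF$ containing the cusp of $P$. Hence $P\leq\Gamma_V\leq\pi_1N$, where $N$ has more than $g$ cusps, and Lemma \ref{bigpiece} applies.
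\end{proof}

\begin{theorem}\label{main}
For every $\epsilon>0$ there is a $K$ such that every orientable hyperbolic 3-manifold $M$ of finite volume with $n$ cusps satisfies
\[
\Vol(M)\geq\Big(\frac{2\pi V_3}{\sqrt3}-\epsilon\Big)\,n-K\,\big(h_K(M)+1\big).
\]
\end{theorem}

\begin{proof}
We may assume that $\epsilon<1$. Take $k$ from Theorem \ref{loosevolume}, and then $g$ and $L$ from Theorem \ref{manyloose}. Since $0<2\pi\beta-\epsilon<4$, we have
\[
\Vol(M)\geq(2\pi\beta-\epsilon)n-4L\big(h_g(M)+1\big).
\]
Any $K\geq\max(g,4L)$ will do, because $h_g(M)\leq h_K(M)$.
\end{proof}

\begin{corollary}\label{cor}
There is a constant $K$ such that the following hold for orientable hyperbolic 3-manifolds of finite volume.
\begin{enumerate}
\item If $M$ has $n\geq130K$ cusps and no closed essential surface of genus at most $K$, then $\Vol(M)>V_8n$.
\item If $M_j$ has $n_j\to\infty$ cusps and $h_K(M_j)=o(n_j)$, then
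\[
\liminf_{j\to\infty}\Vol(M_j)/n_j>V_8.
\]
\item If $M$ has $n$ cusps and $\Vol(M)\leq V_8n$, then $M$ contains at least $n/(130K)-1$ disjoint, pairwise non-parallel, closed essential surfaces of genus at most $K$. In particular, this holds for every $n$-cusped manifold of volume $v_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\epsilon=0.01$ in Theorem \ref{main}. Since $2\pi\beta-0.01-V_8=0.00793\ldots>1/130$, we get
\[
\Vol(M)-V_8n>\frac n{130}-K\big(h_K(M)+1\big).
\]
All three statements follow. For the last sentence, recall that $v_1=2V_3<V_8$ and that $v_n\leq\Vol(\mathbb W_n)=(n-1)V_8$ for $n\geq2$.
\end{proof}

\section{Conclusion}

By Corollary \ref{cor}, a sequence of manifolds contradicting Agol's conjecture would have to contain linearly many disjoint closed essential surfaces of bounded genus. Essential surfaces are the input for the volume estimates of Agol, Storm and Thurston \cite{AST} and Miyamoto \cite{Mi}, which are used in \cite{Ag,Yo} and are sharp for $\mathbb W_n$. However, these estimates assign no volume to a book of $I$-bundles, and such a region may contain many cusps. We do not know how to combine them with Theorem \ref{area} so as to obtain the constant $V_8$ in general.

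In $\mathbb W_n$, looseness fails because consecutive cusps of the chain are joined by thrice-punctured spheres. We expect this to be a feature of all asymptotically optimal examples.

\begin{conjecture}
Let $M_j$ be orientable hyperbolic 3-manifolds with $n_j\to\infty$ cusps such that $\limsup\Vol(M_j)/n_j\leq V_8$. Then all but $o(n_j)$ of the cusps of $M_j$ meet an embedded totally geodesic thrice-punctured sphere.
\end{conjecture}

We have made no attempt to estimate $K$, and our proof gives a very large value. It would be interesting to know whether Corollary \ref{cor}(1) holds for large $n$ when only surfaces of genus two are excluded, and to find the best constant that can replace $2\pi V_3/\sqrt3$ in Theorem \ref{main}.

\end{document}
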